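\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath}
\def\cenns{CE$\nu$NS}
\def\NX{N_{\rm Xe}}
\def\NCC{N_{\rm CC}}
\def\Em{E_{\rm max}}
\def\wm{w_{\rm max}}

\begin{document}
\title{Spectrum-independent flavor fraction and energy of supernova neutrinos from two-phase liquid xenon detectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A large liquid xenon dark matter detector will record a nearby supernova (SN) through coherent elastic scattering (\cenns) of all six neutrino species and through charged current (CC) capture of $\nu_e$. It has been suggested that the two signals together could reveal how the SN energy is shared among flavors. However, the ratio of the event numbers also depends strongly on the unknown spectra. In this paper we remove that dependence. We give a nonnegative weight for each nuclear recoil such that the weighted \cenns\ cross section equals the CC cross section at every neutrino energy up to 50 MeV. For a given CC cross section, the ratio of the two signals then measures the $\nu_e$ fraction for arbitrary spectra and arbitrary conversion among active flavors, with confidence intervals valid for any number of events. For a fraction of $1/6$, the leading-order statistical error is at most 27\% above the best attainable with a known spectrum. For a model detector with Poisson ionization statistics and a three-electron threshold, we find the weights in closed form and prove a bound on the remaining bias, which is 0.7\% for a typical spectrum. A second set of weights makes this detector a calorimeter that recovers more than 99\% of the energy carried by neutrinos of 12--50 MeV. Its statistical error is at most 7\% for $3\times10^{53}$ erg measured with 40 tonnes at 10 kpc. We also show how to obtain the $\nu_e$ share of the energy without separating the electron, gamma ray and neutron signals of the CC events.
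\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
A core collapse supernova (SN) radiates a few times $10^{53}$ erg in neutrinos within about ten seconds. Measuring this energy, and its division among flavors, is a main goal for the next Galactic burst~\cite{Scholberg}. It requires a flavor-blind signal together with a flavor-selective one.

Liquid xenon (LXe) dark matter detectors provide the first through coherent elastic neutrino-nucleus scattering (\cenns)~\cite{Horowitz,Lang}. The total energy can be fitted from this signal once a spectral shape is assumed~\cite{Lang}. Bhattacharjee {\it et al.}~\cite{B} showed that the same detectors also provide the second, through charged current (CC) capture of $\nu_e$. For an $18M_\odot$ progenitor at 1 kpc they found 13 captures per tonne. At 10 kpc this corresponds to 5.2 captures in 40 tonnes, alongside 839 \cenns\ signals. They suggested that the two channels could probe the flavor distribution of the SN energy, but did not give a procedure. The suggestion is repeated in Ref.~\cite{White}. The CC cross sections of the xenon isotopes are calculated in Ref.~\cite{Pirinen}, and Ref.~\cite{nEXO} studies a parametric fit to CC events alone.

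The difficulty is that the two cross sections depend differently on energy, so a hotter spectrum imitates a larger $\nu_e$ fraction. Existing methods that avoid a spectral model unfold the neutrino-proton scattering signal in scintillators~\cite{DB,CDM,Li}. The closest to ours is that of Capozzi, Dasgupta and Mirizzi~\cite{CDM}, who compare the unfolded total flux with CC data and assume the unfolding to be unbiased. Li {\it et al.}~\cite{Li} study the bias by simulation, and recover the heavy flavor spectrum above about 20 MeV. Nonparametric reconstruction from \cenns\ has been developed for reactor neutrinos~\cite{reactor}.

Here we bypass the reconstruction of the spectrum by weighting events so that the two channels have the same energy response. The idea of equalizing responses is due to Villante, Fiorentini and Lisi~\cite{VFL}, who achieved it approximately for two solar neutrino experiments by tuning thresholds. The inversion of the recoil kernel that we start from is elementary, and is the adjoint of the inversion in Ref.~\cite{DB}. What is new is an exactly matched flavor measurement with a spectrum-independent bound on its statistical cost, an optimal calorimetric response for a given threshold, and closed-form weights with proven error bounds for a detector that counts only a few electrons. The method extends to neutrino energies below 10 MeV.

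As in Ref.~\cite{B}, the target is taken to be $\NX$ nuclei of $^{132}$Xe, with $4.56\times10^{27}$ per tonne. We write $\Phi(E)$ for the fluence per unit energy at Earth, summed over the six species, in any chosen time window. Its $\nu_e$ part is $\Phi_e(E)$. Both are arbitrary, except that exact statements with bounded weights refer to energies below $\Em=50$ MeV. The effect of the tail above $\Em$ is given separately. The CC cross section is an input. All our numbers follow from the closed expressions below, and no simulation is used.

Section~\ref{sec:cenns} derives the response of weighted recoils. Section~\ref{sec:CC} matches it to the CC cross section, and Sec.~\ref{sec:energy} treats the energy. Section~\ref{sec:S2} passes from recoil energies to observed ionization signals. The statistical precision and the separation of event types are discussed in Sec.~\ref{sec:stat}, and Sec.~\ref{sec:summary} concludes.

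\section{Energy response of weighted xenon recoils from \cenns}\label{sec:cenns}
We label a recoil of kinetic energy $T$ by $z=(MT/2)^{1/2}$, the least neutrino energy that can produce it. Here $M=122.8$ GeV is the nuclear mass. The standard cross section~\cite{Horowitz,B} becomes
\begin{equation}
\frac{d\sigma_{\rm coh}}{dz}=C\,z\Big(1-\frac{z^2}{E^2}\Big)F^2(z),\qquad z<E,
\label{eq:coh}
\end{equation}
with $C=G_F^2Q_W^2/\pi=9.62\times10^{-41}\,{\rm cm^2/MeV^2}$ for the weak charge $Q_W=75.5$.

We use the Helm form factor of Ref.~\cite{B}, with radius 5.85 fm, skin thickness 0.9 fm and momentum transfer $2z$. Its first zero is at $z=76$ MeV. Below this zero, the product formula $3j_1(v)/v=\prod_k(1-v^2/v_k^2)$ shows that $-\ln F^2$ is increasing and convex. Since $F^{-2}(\Em)=9.72$, we have
\begin{equation}
F^{-2}(z)\le\min\big(9.8,\ e^{z/20\,{\rm MeV}}\big),\qquad z\le\Em .
\label{eq:Fbound}
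\end{equation}

Give each recoil a weight $w(z)$, and let $W=\sum_i w(z_i)$. The recoils form a Poisson process with mean spectrum $dN_R$, so $\langle W\rangle=\int w\,dN_R$ and ${\rm Var}\,W=\int w^2dN_R$~\cite{Kingman}. Hence
\begin{align}
\langle W\rangle&=\NX\int K(E)\,\Phi(E)\,dE,\nonumber\\
K(E)&=C\int_0^E z\Big(1-\frac{z^2}{E^2}\Big)F^2(z)\,w(z)\,dz .
\label{eq:K}
\end{align}
We call $K$ the response.

Let $g$ be a desired response, with $g(0)=0$ and $g'$ absolutely continuous. It is produced by
\begin{equation}
w(z)=\frac{1}{2CF^2(z)}\Big[g''(z)+\frac3z\,g'(z)\Big].
\label{eq:w}
\end{equation}
To see this, note that $zg''+3g'=(zg'+2g)'$ and $z^2(zg''+3g')=(z^3g')'$. Equation~(\ref{eq:K}) then gives
\[
K=\tfrac12(Eg'+2g)-\tfrac12Eg'=g .
\]
The weight is unique, because Eq.~(\ref{eq:K}) implies $[(E^2K)'/2E]'=CEF^2w$. It is nonnegative whenever $g$ is increasing and convex. If $g$ vanishes below some energy, then so does $w$, and the corresponding soft recoils are not needed. We set $w=0$ for $z>\Em$, which leaves $K=g$ for all $E\le\Em$.

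\section{Charged current capture and the electron neutrino fraction}\label{sec:CC}
Let $\sigma(E)$ be the total cross section of $^{132}{\rm Xe}(\nu_e,e^-)^{132}{\rm Cs}^*$. For explicit estimates we use the allowed approximation with relativistic electrons and a constant Coulomb factor $F_C$:
\begin{equation}
\sigma(E)=\int d\kappa(\omega)\,(E-\omega)_+^2 .
\label{eq:sigma}
\end{equation}
Here $v_+=\max(v,0)$, $\omega$ is the energy given to the nucleus, and $d\kappa\ge0$ is $G_F^2\cos^2\theta_cF_C/\pi$ times the transition strength. The distribution of the strength is left arbitrary.

The summed strength used in Ref.~\cite{B} is 24 (Fermi) plus $1.26^2\times72.12$ (Gamow-Teller), or 138.5. The Fermi function for 10 MeV electrons gives $F_C\simeq4$. The total $\kappa=\int d\kappa$ is therefore
\begin{equation}
\frac{\kappa}{C}=\frac{0.949\times4\times138.5}{Q_W^2}=0.092 .
\label{eq:kappa}
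\end{equation}

\subsection{Matched recoil weight}\label{sec:match}
Choose $g=\sigma$ in Eq.~(\ref{eq:w}). Then $\mu\equiv\langle W\rangle=\NX\int\sigma\Phi\,dE$ is the number of captures that would be expected if every neutrino were a $\nu_e$. If $\NCC$ is the actual number of captures,
\begin{equation}
\frac{\langle\NCC\rangle}{\langle W\rangle}
=\frac{\int\sigma\,\Phi_e\,dE}{\int\sigma\,\Phi\,dE}\equiv f .
\label{eq:f}
\end{equation}
This holds for every pair of spectra. The quantity $f$ is an average of the $\nu_e$ fraction $\Phi_e/\Phi$ with the nonnegative weight $\sigma\Phi$. It equals that fraction when the fraction is independent of energy, and it does not involve the distance to the SN.

For Eq.~(\ref{eq:sigma}) the weight is
\begin{equation}
w(z)=\frac{1}{CF^2(z)}\int_{\omega<z}d\kappa(\omega)\Big(4-\frac{3\omega}{z}\Big).
\label{eq:wCC}
\end{equation}
For every strength distribution it obeys
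\begin{equation}
0\le w(z)\le\frac{4\kappa}{CF^2(z)}\le3.6\equiv\wm .
\label{eq:wmax}
\end{equation}
Strength at $\omega=16$ MeV, in the giant resonance region, is matched entirely by recoils above 4.2 keV.

Equation~(\ref{eq:f}) itself does not rely on the form (\ref{eq:sigma}). Any smooth $\sigma$ can be inserted in Eq.~(\ref{eq:w}), including one with forbidden transitions. With the full Fermi function, each sharp level opens with a small step. A smooth average over $[E-\delta,E]$ removes the steps and lies between $\sigma(E-\delta)$ and $\sigma(E)$, so it does no more harm than an error $\delta$ in the level energies.

\subsection{Comparison with unweighted event numbers}\label{sec:bench}
For illustration we place 10\% of $\kappa$ at $\omega=6$ MeV and 90\% at 16 MeV. We take $\Phi=\Phi_0E^2e^{-E/\theta}/2\theta^3$, whose mean energy is $3\theta$. Equation~(\ref{eq:coh}) gives
\[
\frac{dN_R}{dz}=\NX C\Phi_0\,zF^2(z)\,(1+z/\theta)\,e^{-z/\theta}.
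\]
With $\tau=\omega/\theta$, the integrals we need are
\begin{align}
J_\beta(\tau)&=\int_\tau^\infty(4v-3\tau)(1+v)e^{-\beta v}dv\nonumber\\
&=e^{-\beta\tau}\Big[\frac{\tau(1+\tau)}{\beta}+\frac{4+5\tau}{\beta^2}+\frac{8}{\beta^3}\Big].
\label{eq:J}
\end{align}
Let $\bar J_\beta$ be their average over the two groups of levels. Then $\mu=\NX\kappa\Phi_0\theta^2\bar J_1$. At a mean energy of 12 MeV the upper group gives 62\% of the captures, in line with the 8 neutrons per 13 captures of Ref.~\cite{B}.

For $F=1$ and no threshold, the unweighted ratio of CC to \cenns\ events is $f(\kappa/C)\bar J_1/3$. Table~\ref{tab} shows that it changes by a factor of 3.1, at fixed $f$, between mean energies of 9 and 15 MeV. The weighted ratio changes only through the cut at $\Em$. The part of the integral (\ref{eq:J}) beyond $\Em/\theta$ is 0.2\% at 12 MeV and 0.9\% at 15 MeV.

\begin{table}
\caption{Dependence on the spectrum for the example of Sec.~\ref{sec:bench}. The second row is the error in $f$ if unweighted counts are interpreted with a mean energy of 12 MeV. The third is the bound (\ref{eq:bias}), which includes electron counting fluctuations and a three-electron threshold.}
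\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
Mean energy (MeV)&9&12&15\\ \hline
$\bar J_1$&0.694&1.376&2.142\\
Bias, unweighted counts&$-50\%$&0&$+56\%$\\
Bias bound, weighted S2&3.3\%&0.7\%&0.3\%
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Flavor composition at the source}
For adiabatic matter conversion, $\Phi_e=P_{ee}\Phi_e^0+(1-P_{ee})\Phi_x^0$, where the superscript denotes unoscillated fluences and $x$ is any one of the four heavy flavor species. Normal mass ordering gives $P_{ee}=\sin^2\theta_{13}\simeq0.022$~\cite{Dighe}.

Let $X$ and $X_e$ be the $\sigma$-weighted shares of the heavy flavors and of $\nu_e$ at the source. Then $f=P_{ee}X_e+(1-P_{ee})X/4$ with $0\le X_e\le1-X$. For normal ordering it follows that
\begin{equation}
\frac{4(f-P_{ee})}{1-5P_{ee}}\le X\le\frac{4f}{1-P_{ee}} .
\end{equation}
For example, $f=1/6$ gives $0.650\le X\le0.682$. A value $f>0.245$ excludes this conversion scenario for all emitted spectra. This is an integrated form of the test in Ref.~\cite{CDM}, obtained with one detector and no unfolding.

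\section{Total neutrino energy and its electron neutrino share}\label{sec:energy}
\subsection{Energy of all flavors}\label{sec:cal}
Setting $g=E$ in Eq.~(\ref{eq:w}) gives $w=3/(2CzF^2)$. Thus the sum of $T^{-1/2}F^{-2}$ over the recoils measures the energy fluence, whatever the spectrum.

Now suppose that only recoils with $z\ge z_0$ are seen. We ask for the largest response that has nonnegative weights and never overestimates the energy, so that $K(E)\le E$. With $z_1=\sqrt3z_0<\Em$, the answer is
\begin{equation}
g_*(E)=\begin{cases}0,&E\le z_0,\\ \frac32z_1(1-z_0^2/E^2),&z_0<E<z_1,\\ E,&E\ge z_1 .\end{cases}
\label{eq:gstar}
\end{equation}

For the proof put $v=-1/E^2$. By Eq.~(\ref{eq:K}), $K$ is a nonnegative superposition of the functions $(1+z^2v)_+$, and so is convex in $v$. It vanishes at $E=z_0$ and is at most $z_1$ at $E=z_1$. Between these points it lies below the chord, which is the middle line of Eq.~(\ref{eq:gstar}). Hence $K\le g_*$ everywhere.

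Conversely, this chord is tangent at $E=z_1$ to the convex function $E=(-v)^{-1/2}$, so $g_*\le E$. Substitution in Eq.~(\ref{eq:K}) shows that $g_*$ is attained by
\[
CzF^2w=\tfrac32z_1\,\delta(z-z_0)+\tfrac32\,\Theta(z-z_1).
\]

Recoils at threshold can therefore stand in exactly for the unseen ones, for all neutrinos above $\sqrt3z_0$. To obtain a finite variance, the delta function is spread uniformly over a narrow bin in $T$, and $z_1^2$ is taken as three times the mean of $z^2$ in that bin. The response above $z_1$ is still $E$, since the kernel is linear in $z^2$.

\subsection{Energy of the electron neutrinos}\label{sec:share}
To find the $\nu_e$ share we must give the CC events the same calorimetric response $g$. We assume that they are contained and that their total prompt energy is measured. Let $V$ be this energy plus the reaction $Q$-value.

A capture to a bound state of $^{132}$Cs has $V=E$. Call its cross section $\sigma_0(E)$. A capture followed by nucleon emission has $V\le E-S$, where $S\simeq6$--7 MeV is the separation energy. Call its differential cross section $d\sigma_1(V|E)$. A weight $u(V)$ has response $g$ if
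\begin{equation}
u(E)=\frac{1}{\sigma_0(E)}\Big[g(E)-\int_{V\le E-S}u(V)\,d\sigma_1(V|E)\Big].
\label{eq:u}
\end{equation}
Let $g$ vanish below an energy $E_c$, above which $\sigma_0$ is bounded away from zero, and set $u=0$ below $E_c$. Equation~(\ref{eq:u}) then fixes $u$ on $[E_c,E_c+S)$, next on $[E_c+S,E_c+2S)$, and so on. It reaches $\Em$ in finitely many steps and gives a bounded weight.

With $U=\sum_iu(V_i)$, and with $W$ built for the same $g$, we obtain
\begin{equation}
\frac{\langle U\rangle}{\langle W\rangle}=\frac{\int g\,\Phi_e\,dE}{\int g\,\Phi\,dE}\equiv\eta_g .
\label{eq:eta}
\end{equation}
This is the $\nu_e$ share of the energy above the soft threshold described by $g$. It requires a deexcitation model, but no neutron tag and no separation of the electron from the gamma rays.

Let $\ell=\int(E-g)\Phi\,dE/\int E\Phi\,dE$ be the fraction of the energy that is missed. Since $0\le\Phi_e\le\Phi$, the $\nu_e$ share of the entire energy lies between $(1-\ell)\eta_g$ and $(1-\ell)\eta_g+\ell$. Neutrinos below both thresholds leave no signal, so an upper bound on $\ell$ must come from outside the detector.

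\section{Weights for the observable ionization signal}\label{sec:S2}
A two-phase detector does not measure $T$ directly. Its S2 signal counts a small number $n$ of extracted electrons. We now include the fluctuations of $n$ and a threshold $n\ge3$, which corresponds to the 60 photoelectron threshold of Ref.~\cite{Lang}.

We adopt a solvable model. The number $n$ is Poisson distributed with mean $yT$. The form factor is $F^2=e^{-bT}$ with $b^{-1}=20.7$ keV, which differs from the Helm form by about 3\% at 15 keV and by less below. Define
\[
Y=y+b,\quad E_1^2=\frac{M}{2Y},\quad x=\frac{E^2}{E_1^2},\quad p_m(x)=\frac{e^{-x}x^m}{m!}.
\]
We take $E_1=3$ MeV, that is, $y=6.8$ electrons per keV. For comparison, Ref.~\cite{Lang} has 7.4 electrons at 1 keV before drift losses.

Give weight $a_n$ to a signal of $n$ electrons. Since $e^{-bT}p_n(yT)=(y/Y)^np_n(YT)$, Eq.~(\ref{eq:K}) becomes
\[
xK=\frac{CE_1^2}{2}\int_0^x(x-\lambda)\sum_na_n\Big(\frac yY\Big)^np_n(\lambda)\,d\lambda .
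\]
Let $A_m$ be any sequence of polynomial growth with $A_m=0$ for $m\le4$, and write $\Delta^2A_n=A_{n+2}-2A_{n+1}+A_n$. Then
\begin{equation}
a_n=\frac{2}{CE_1^2}\Big(\frac Yy\Big)^n\Delta^2A_n
\ \ \Longrightarrow\ \
K=\frac1x\sum_mA_mp_m(x).
\label{eq:disc}
\end{equation}
Indeed, $xK$ and $\sum A_mp_m$ both have second derivative $\sum\Delta^2A_n\,p_n$, and both vanish at $x=0$ together with their first derivatives. These weights are zero for $n\le2$, so the threshold is respected exactly. Sums of this type are known in approximation theory from the work of Sz\'asz~\cite{Szasz}.

The bounds below refer to the full sums. In practice one keeps $n\le278\simeq(\Em/E_1)^2$, which matters only for neutrinos near or above $\Em$.

We will use the increasing function $r_\nu=\Gamma(\nu+1)/\Gamma(\nu+\frac12)$. It satisfies
\begin{gather}
r_{m+1}-r_m=\frac1{2r_{m+1/2}},\qquad
\Delta^2\big(n\,r_{n-1}\big)=\frac{3}{4r_{n+1/2}},\label{eq:rid}\\
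\nu+\tfrac14<r_\nu^2<\nu+\tfrac12\qquad(\nu\ge0).\label{eq:watson}
\end{gather}
The identities follow from $\Gamma(v+1)=v\Gamma(v)$, and the inequality is Watson's~\cite{Watson}. We also need the regularized incomplete gamma function,
\[
{\cal P}(a,x)=1-{\cal Q}(a,x)=e^{-x}\sum_{k\ge0}\frac{x^{a+k}}{\Gamma(a+k+1)} .
\]

\subsection{S2 weights for the flavor fraction}\label{sec:S2f}
We show that for every strength distribution with $\omega\ge4E_1/3=4$ MeV there are explicit weights $a_n\ge0$ such that
\begin{equation}
K(E)\ge\sigma(E),\qquad\int_0^\infty(K-\sigma)\,dE\le\frac{\kappa E_1^3}{12}.
\label{eq:twelve}
\end{equation}
By linearity it suffices to treat one level. Put $t=\omega/E_1\ge4/3$ and $\xi=\sqrt x$, and measure $K$ and $\sigma$ in units of $\kappa E_1^2$. The target is then $(\xi-t)_+^2$.

Consider the sequence
\begin{equation}
q_m=m-2tr_m+t^2=(r_m-t)^2-(r_m^2-m).
\end{equation}
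It is convex by Eq.~(\ref{eq:rid}), so it is negative on a single interval $i\le m<j$. We have $r_3=1.805$, and all later steps of $r_m$ are below 0.26. The first $m\ge3$ with $r_m>t$ therefore has $r_m-t<\frac12$, and hence $q_m<0$ by Eq.~(\ref{eq:watson}). Thus the interval is not empty, $j\ge4$, and $r_{j-1}>t$.

Choose $A_m=mq_{m-1}$ for $m>j$, and $A_m=0$ otherwise. Equation~(\ref{eq:disc}) gives
\begin{align}
K&=\sum_{m\ge j}q_mp_m(x)\nonumber\\
&=\xi^2{\cal P}(j-1,x)-2t\xi\,{\cal P}(j-\tfrac12,x)+t^2{\cal P}(j,x).
\label{eq:Kline}
\end{align}
The weights vanish for $n<j-1$, and the others follow from
\begin{equation}
\Delta^2A_n=\begin{cases}(j+1)q_j,&n=j-1,\\
2-3t/(2r_{j+1/2})-jq_{j-1},&n=j,\\
2-3t/(2r_{n+1/2}),&n>j .\end{cases}
\label{eq:aCC}
\end{equation}
All are nonnegative, because $q_{j-1}<0\le q_j$ and $r_{j-1}>t$.

We next prove that $D=K-(\xi-t)_+^2$ is nonnegative. For $\xi\le t$ this is clear, since $D=K\ge0$. For $\xi\ge t$ we use
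\begin{gather*}
\sum_{m\ge0}r_mp_m=\frac{e^{-x}}{\sqrt\pi}+\xi\,{\rm erf}\,\xi=\xi+e^{-x}I(\xi),\\
I(\xi)=\frac2{\sqrt\pi}\int_0^\infty v\,e^{-v^2-2v\xi}\,dv .
\end{gather*}
It follows that
\[
e^xx^{-i}D=-2t\,x^{-i}I(\xi)-\sum_{m<j}\frac{q_m}{m!}\,x^{m-i}.
\]
The function $I$ is positive and decreasing. Also $q_m\ge0$ for $m<i$, while $q_m<0$ for $i\le m<j$. Every term on the right is therefore nondecreasing in $x$. Since $D\ge0$ at $\xi=t$, it remains so for all larger $\xi$.

It remains to integrate $D$. By Eq.~(\ref{eq:Kline}),
\begin{align*}
D={}&(t-\xi)_+^2-\xi^2{\cal Q}(j-1,x)\\
&+2t\xi\,{\cal Q}(j-\tfrac12,x)-t^2{\cal Q}(j,x).
\end{align*}
Integration by parts gives
\[
\int_0^\infty\xi^k{\cal Q}(a,\xi^2)\,d\xi=\frac{\Gamma\big(a+\frac{k+1}2\big)}{(k+1)\Gamma(a)} .
\]
Set $s=r_{j-1/2}$, $h=s-t$ and $\epsilon=s^2-j+\frac14$, which is positive by Eq.~(\ref{eq:watson}). Then
\begin{align}
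\int_0^\infty D\,d\xi&=\frac{t^3}3-\frac{(j-1)s}{3}+t\big(j-\tfrac12\big)-t^2s\nonumber\\
&=\frac1{12}-\frac{(h-\frac12)^2(h+1)}{3}-\epsilon\Big(t-\frac s3\Big).
\label{eq:intD}
\end{align}
Since $q_{j-1}<0$, Eq.~(\ref{eq:watson}) gives $r_{j-1}-t<0.71$. Also $0<s-r_{j-1}<0.26$. Hence $0<h<1$ and $s<3t$. Both subtracted terms in Eq.~(\ref{eq:intD}) are thus nonnegative, which proves Eq.~(\ref{eq:twelve}).

For any spectrum, the bias of $W$ as an estimate of $\mu=\NX\int\sigma\Phi\,dE$ therefore satisfies
\begin{equation}
0\le\frac{\langle W\rangle-\mu}{\mu}\le\frac{\kappa E_1^3\,\max\Phi}{12\int\sigma\Phi\,dE}.
\label{eq:bias}
\end{equation}
No derivative of $\Phi$ appears, so the bound also covers spectra with sharp splits. In our example $\max\Phi=2e^{-2}\Phi_0/\theta$, and the right side is $0.609\,{\rm MeV}^3/(\theta^3\bar J_1)$. This gives the last row of Table~\ref{tab}.

The construction extends to any response $g$ that vanishes below 4 MeV and has $g''$ of bounded variation. One sets $d\kappa=dg''/2$ and finds $\int|K-g|\,dE\le E_1^3\int|d\kappa|/12$, although the weights may then have either sign. Strength below $\omega=4$ MeV is not covered by these bounds.

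\subsection{S2 weights for the total energy}\label{sec:S2E}
Section~\ref{sec:cal} suggests a large weight at threshold, then a gap, then a tail falling as $n^{-1/2}$. We take $a_n=2(Y/y)^nc_n/(CE_1)$, with
\begin{equation}
c_n=\begin{cases}r_{14}/2=1.888,&n=3,4,5,\\ 0,&6\le n\le13,\\ 3/(4r_{n+1/2}),&n\ge14 .\end{cases}
\label{eq:aE}
\end{equation}
Let $B_m=mr_{m-1}=m!/\Gamma(m-\frac12)$. In units of $E_1$, these weights correspond to $A_5=r_{14}/2$, to $A_m=\frac32r_{14}(m-5)$ for $6\le m\le15$, and to $A_m=B_m$ for $m\ge14$. The last two expressions agree at $m=14$ and 15.

The ratio $\rho_m=A_m/B_m$ rises from $\rho_4=0$ to $\rho_{14}=1$. Indeed $\rho_6/\rho_5=9/4$, and for $6\le m\le14$,
\[
\frac{\rho_{m+1}}{\rho_m}=\frac{(m-4)(m-\frac12)}{(m-5)(m+1)}\ge1 .
\]
Summing Eq.~(\ref{eq:disc}) by parts now gives
\begin{equation}
\frac{K(E)}{E}=\sum_{m=5}^{14}(\rho_m-\rho_{m-1})\,{\cal P}\big(m-\tfrac32,x\big).
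\label{eq:KE}
\end{equation}
This is an average of distribution functions, so $K/E$ increases from 0 to 1. Its values at $E=6$, 9 and 12 MeV are 0.327, 0.861 and 0.994.

For isotropic emission at a known distance $d$, define $\hat{\cal E}=4\pi d^2W/\NX$. For every spectrum, its mean ${\cal E}$ is at most the total emitted energy, and is at least 99.3\% of the energy emitted above 12 MeV. In our example with a mean energy of 12 MeV, neutrinos above 6, 9 and 12 MeV carry 93.4\%, 80.9\% and 64.7\% of the energy. Monotonicity then places ${\cal E}$ between 82\% and 94\% of the total.

\subsection{Other ionization yields}
The real yield is not exactly linear, but this does not prevent matching. Let the Poisson mean be any continuous, strictly increasing function $\lambda(z)$ with $\lambda(0)=0$. Let the threshold be any $n_0$, and let the desired weight $w$ be continuous and vanish near $z=0$.

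The function $we^\lambda\lambda^{-n_0}$ is continuous in $\lambda$. By the Weierstrass theorem, for any $\delta>0$ there is a polynomial $\Pi$ with $|e^{-\lambda}\lambda^{n_0}\Pi(\lambda)-w|\le\delta$ for $z\le\Em$. Take $a_n$ to be $n!$ times the coefficient of $\lambda^n$ in $\lambda^{n_0}\Pi$. Equation~(\ref{eq:K}) then gives $|K-g|\le\delta\,\sigma_{\rm coh}$ up to $\Em$, with the full Helm form factor. This argument does not control the variance, which has to be evaluated from the calibration of the actual detector.

\section{Statistical precision and separation of the event types}\label{sec:stat}
Suppose first that $\Phi$ were known exactly and that $\Phi_e=f\Phi$. The likelihood would depend on $f$ only through $f^{\NCC}e^{-f\mu}$. The Cram\'er-Rao inequality then requires a relative variance of at least $1/\langle\NCC\rangle$ for any unbiased estimate of $f$.

Our estimate $\hat f=\NCC/W$ uses no such knowledge. Its numerator and denominator are independent, and Eq.~(\ref{eq:wmax}) gives ${\rm Var}\,W\le\wm\mu$. To leading order in the inverse event numbers,
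\begin{equation}
\Big(\frac{\delta f}{f}\Big)^2=\frac1{\langle\NCC\rangle}+\frac{{\rm Var}\,W}{\mu^2}\le\frac{1+f\wm}{\langle\NCC\rangle}.
\label{eq:var}
\end{equation}
With the weights (\ref{eq:wCC}) and $f=1/6$, the error thus exceeds the known-spectrum limit by at most a factor $\sqrt{1.6}<1.27$. This holds for every spectrum and every strength distribution. The cost is small because the coherent factor $Q_W^2$ is much larger than the summed CC strength.

For a thermal spectrum the cost is lower still. In our example with $\theta=4$ MeV, Eqs.~(\ref{eq:Fbound}) and (\ref{eq:J}) give
\[
\frac{{\rm Var}\,W}{\mu}\le\frac{4\kappa}{C}\,\frac{\bar J_{0.8}}{\bar J_1}=0.368\times\frac{4.02}{1.376}<1.1,
\]
so the factor is below 1.09. With 40 tonnes and the capture rate of Ref.~\cite{B}, $\delta f/f$ is then about 5\% at 1 kpc, 14\% at 3 kpc and 50\% at 10 kpc.

Small event numbers can be treated exactly. Retain each recoil independently with probability $w/\wm$. The number retained, $N'$, is Poisson with mean $\mu/\wm$~\cite{Kingman}, while $\NCC$ is Poisson with mean $f\mu$. At fixed $\NCC+N'$, the number $\NCC$ is therefore binomial with probability
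\begin{equation}
\frac{f\wm}{1+f\wm}.
\end{equation}
The spectra have dropped out of the whole distribution. The standard binomial interval~\cite{CP} thus gives an interval for $f$ with guaranteed coverage, for any spectrum and any number of events. The same applies to the nonnegative S2 weights (\ref{eq:aCC}), with $\wm$ replaced by the largest weight kept, up to the bias (\ref{eq:bias}).

For the total energy, the largest of the weights (\ref{eq:aE}) with $n\le278$ is $a_5=1.36\times10^{40}\,{\rm MeV/cm^2}$. The inequality ${\rm Var}\,W\le a_5\langle W\rangle$ gives, for a detector of mass $M_{\rm Det}$,
\begin{equation}
\frac{\delta{\cal E}}{{\cal E}}\le7\%\;\frac{d}{10\,{\rm kpc}}\Big(\frac{40\,{\rm t}}{M_{\rm Det}}\,\frac{3\times10^{53}\,{\rm erg}}{{\cal E}}\Big)^{1/2}
\end{equation}
for every spectrum.

The energy share $\eta_g$ is harder to measure. The Cauchy-Schwarz inequality gives ${\rm Var}\,U/\langle U\rangle^2\ge1/\langle\NCC\rangle$, with equality only for constant $u$. In xenon alone it therefore needs a SN much closer than 10 kpc. However, the CC events may come from another detector. Inverse beta decay events, for which $E$ is measured, can be weighted by $g(E)$ divided by their well known cross section. Equation~(\ref{eq:eta}), corrected for the numbers of targets, then gives the $\bar\nu_e$ share with no nuclear transition strengths at all.

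These measurements need only a coarse separation of event types. Reference~\cite{B} found that the neutron recoils of a CC event are hard to distinguish from its electron and gamma ray signals. Here each CC event is counted once, by its MeV-scale prompt light. All its neutron recoils give S2 signals within about one maximum drift time of that flash, which is 1.3 ms for 2.6 m at 2 mm/$\mu$s. Discarding this interval removes them from $W$, at the price of a known dead time of about 7 ms in total at 10 kpc. A flavor-blind contamination of the MeV-scale events, with cross section $\sigma_b$, has mean $\NX\int\sigma_b\Phi\,dE$. It can be measured and subtracted by using Eq.~(\ref{eq:w}) with $g=\sigma_b$.

We have not modeled neutrino-electron scattering, pile-up, delayed electrons, neutrons produced outside the xenon, or non-Poisson charge fluctuations. These need a detector-specific study.

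The main remaining uncertainty is the CC cross section. Replacing $g_A=1.26$ by the quenched value 0.7 used in Ref.~\cite{nEXO} lowers the summed strength by a factor of 2.3. An overall normalization of $\sigma$ cancels in the ratio of $f$ between two time windows, and $\sigma$ does not enter the total energy. An absolute value of $f$ requires a calibration, such as those proposed for argon~\cite{argon}. Since $W$ is linear in $d\kappa$, an experiment can publish it as a function of $\omega$, and the calibration can be made after the SN.

\section{Summary and conclusions}\label{sec:summary}
Earlier work established that LXe detectors will see both \cenns\ and CC events from a nearby SN, and raised the possibility of using them to study flavor. We have turned this possibility into a measurement that requires no model of the SN spectra.

The recoil weight (\ref{eq:wCC}) makes the ratio of the two signals equal to the cross-section-weighted $\nu_e$ fraction. Its statistical error is close to that attainable with a known spectrum, and exact confidence intervals are available. In a Poisson detector with a three-electron threshold, the mismatch of the responses has one sign and integrates to at most $\kappa E_1^3/12$. For mean energies of 9--15 MeV in our example, this reduces a factor of three spectral ambiguity to about 3\% or less.

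The weights (\ref{eq:aE}) give a spectrum-independent lower bound on the emitted energy, which includes more than 99\% of the energy between 12 and 50 MeV. The recursion (\ref{eq:u}) supplies the $\nu_e$ share above threshold. The flavor measurement is then limited by the number of captures, the CC cross section and the detector calibration.

\end{document}
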